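# TWO-BODY PROBLEM ON A SPHERE WITH ARBITRARY MASSES. SEPARATRICES, HORSESHOES, CHOREOGRAPHIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Newtonian two-body problem on a sphere is chaotic for every pair of masses and every nonzero angular momentum: the reduced system has a horseshoe on each sufficiently high energy level. For small angular momentum it has a horseshoe at all real energies outside a discrete set. In particular, there is no additional real-analytic integral. We also construct collision-free symbolic dynamics and, for equal masses, infinitely many relative choreographies.

## 1. Introduction and historical notes

Mechanics in spaces of constant curvature was founded in the nineteenth century by Serret, Killing [1] and others; see the account in [2]. On a sphere the Newtonian potential is proportional to $-\cot q$, where $q$ is the angular distance. If one body is fixed, the problem is integrable. If both are free, the motion of the center of mass cannot be separated, and reduction leaves two degrees of freedom.

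Borisov, Mamaev and Kilin [2] gave an explicit reduction and observed chaotic orbits and choreographies numerically. The absence of an additional meromorphic integral was proved in [3, 4] for the restricted problem and by Shchepetilov [5] for the full one. These theorems concern the complexified system and do not imply real chaos. Relative equilibria were studied in [6], and collisions in [7]. Jackman [8] averaged the motion of a close pair, found unstable collision orbits with coinciding separatrices, and suggested that their splitting causes chaos.

The only proof of chaos known to us is due to Bolotin [9]. It requires one mass to be much smaller than the other. It also requires weak interaction, with the normalized ratio of energy to squared angular momentum in a compact interval.

Here the masses are arbitrary. Let $c$ and $h$ be the normalized angular momentum and energy of Section 2. We prove that the level $(c,h)$ contains a horseshoe in two cases:

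1. $c^2\le Kh$ and $c^2h$ is sufficiently large, for any given $K$;
2. $0<c^2<\varepsilon_0\sqrt{1+h^2}$, outside a nowhere dense analytic set.

The first case extends the conclusion of [9] to all masses and to fixed $c$ with $h\to\infty$. The second reaches moderate and negative energies, where the interaction is not weak.

Several ideas are borrowed. Finding connecting orbits by reversibility is classical [10]. Analytic dependence on a parameter was used to obtain splitting outside a discrete set by Moser [11] and Xia [12]. Section 5.3 follows Poincaré's idea of second species solutions, as do [9, 13].

## 2. Reduction and regularization of the two-body problem on $S^2$

Choose units in which the sphere has radius 1, $m_1+m_2=1$, and the potential is $-\mu\cot q$, where $\mu=m_1m_2$. All constants below may depend on the masses.

As in [8], take the moving frame $\mathbf e_1,\mathbf e_2,\mathbf e_3$ in which the bodies are at
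$$\mathbf r_1=(\cos m_2q,\,-\sin m_2q,\,0),\qquad \mathbf r_2=(\cos m_1q,\,\sin m_1q,\,0).$$
The kinetic energy is $\frac12\mu\dot q^2+\frac12(\boldsymbol\omega,I\boldsymbol\omega)$, where $I=\mathrm{Id}-\sum m_i\mathbf r_i\mathbf r_i^T$. Write the angular momentum in this frame as $\mu\mathbf M$, and put
$$\mathbf M=(X,Y,Z),\qquad |\mathbf M|=c>0,\qquad v=(X,Y,0).$$
The upper $2\times2$ block of $I$ has trace 1 and determinant $\mu\sin^2q$. Inverting it, we find that the energy is $\frac12\mu^2c^2+\mu H$, where
$$H=\frac{p^2}2-\kappa\cot q+\frac A2,\qquad A=\frac{m_1(v,\mathbf r_1)^2+m_2(v,\mathbf r_2)^2}{\sin^2q}-\mu|v|^2, \tag{2.1}$$
$$\dot q=p,\qquad \dot p=-\partial_qH,\qquad \dot{\mathbf M}=\mathbf M\times\partial_{\mathbf M}H .$$
Here $\kappa=1$; other values of $\kappa$ will arise by scaling. We fix the level $H=h$.

The form $A$ in $(X,Y)$ has determinant $\mu^2$ and trace $\sin^{-2}q-2\mu$, so it is positive definite. It splits as
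$$A=\frac{X^2}{\sin^2q}+B,\qquad B=-(2\mu+\alpha)X^2+2\beta XY+\alpha Y^2,$$
$$\alpha=\frac{m_1\sin^2m_2q+m_2\sin^2m_1q}{\sin^2q}-\mu,\qquad \beta=\frac{m_2\sin 2m_1q-m_1\sin2m_2q}{2\sin^2q}.$$
Both functions are analytic for $|q|<\pi$. The function $\beta$ is odd, while $\alpha=\mu^2q^2+O(q^4)$ is even and positive for $q\ne0$.

Put $b_1=-(2\mu+\alpha)X+\beta Y$ and $b_2=\beta X+\alpha Y$. Then
$$\dot X=-Zb_2,\qquad \frac d{dt}(Z+iY)=i\Big(\frac X{\sin^2q}+b_1\Big)(Z+iY)+Xb_2. \tag{2.2}$$
The energy relation also gives
$$\sin q\,\frac d{dt}(p\sin q)=\kappa\cos2q+h\sin2q-\tfrac12\partial_q(B\sin^2q). \tag{2.3}$$

**Collisions.** Near $q=0$ we have $X^2=O(q)$. Define $\psi$ by $Z+iY=\sqrt{c^2-X^2}\,e^{i\psi}$. The pair $(\psi,X)$ is canonical, and we make the Levi-Civita substitution
$$qe^{i\psi}=\zeta^2,\qquad (p+iX/q)e^{i\psi}=\eta/(2\bar\zeta).$$
Then $X=\frac12\operatorname{Im}\bar\zeta\eta$. By the parity of $\alpha$ and $\beta$,
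$$q(H-h)=|\eta|^2/8-\kappa q\cot q+|\zeta|^2\cdot(\text{an analytic function}).$$
Thus in the time $d\tau=dt/\sin q$ the flow extends analytically through a circle of collision states. It depends analytically on $(c,h)$.

At a pericenter, that is, a minimum of $q$, we write
$$X_0=X,\qquad Z_0+iY_0=-(Z+iY).$$
The last expression equals $\sqrt{c^2-X^2}\,\eta^2/|\eta|^2$, so it remains continuous at collisions.

**Symmetries.** The flow commutes with $v\mapsto-v$. It is reversed by the involution $R:(p,Z)\mapsto(-p,-Z)$. Further, let
$$k=\cos\pi m_2,\qquad s=\sin\pi m_2>0,\qquad \mathbf e_*=(k,-s,0),$$
and let $\mathcal O$ be the rotation by $\pi$ about $\mathbf e_1+\mathbf e_*$. Then $\mathbf r_i(\pi-q)=\pm\mathcal O\mathbf r_i(q)$. Hence the substitution
$$(q,p,\mathbf M)\mapsto(\pi-q,-p,\mathcal O\mathbf M) \tag{2.4}$$
changes only the sign of $\kappa$. The antipodal singularity is therefore a repelling copy of the collision, with axis $\mathbf e_*$ instead of $\mathbf e_1$.

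*Remark.* Every level $H=h$ is connected. In the region $A/2-\cot q\le h$ one can shrink $v$ to zero and then decrease $q$. For small $q$ the two poles $v=0$ are joined along $X=0$. The sheets $p>0$ and $p<0$ meet over the boundary of this region.

## 3. Particular solutions and close passages

### 3.1. Collinear orbits and their separatrices

Every level contains two periodic orbits with $\mathbf M=(0,0,\pm c)$. On them the bodies move along one great circle, and $q$ oscillates between $0$ and
$$\ell=\operatorname{arccot}(-h)\in(0,\pi).$$
Since $A\ge0$, we have $q\le\ell$ on the whole level.

As the surface of section we take the apocenters $\{p=0,\ \dot p<0\}$, on which $\mathbf M$ gives local coordinates. The Poincaré map $P$ to the next apocenter is defined where the next two zeros of $dq/d\tau$ are simple. It is analytic, symplectic and injective, and $RPR=P^{-1}$. The collinear orbits give fixed points $o_+$ and $o_-=Ro_+$.

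Suppose that one of these points has a multiplier $\Lambda>1$. Its two unstable branches are exchanged by $v\mapsto -v$, so we speak of *the* branch. It has an injective regular parametrization $w(u)$, $u\ge0$, with
$$w(\Lambda u)=Pw(u).$$
We extend $w$ as far as $P$ allows. Locally it is analytic in $(u,c,h)$.

We call $(c,h)$ *admissible* if each of $o_\pm$ has a multiplier $\Lambda>1$ and its branch reaches the opposite hemisphere. The latter means that, for some $u_1$, the map $P$ is defined on $w([0,u_1])$ and $Z(w(0))Z(w(u_1))<0$.

We call the branch *doubled* if $w$ is defined on $[0,\infty)$ and $Rw=w\circ\sigma$ for a decreasing analytic involution $\sigma$ of $(0,\infty)$.

**Proposition 1.** *On an open set of admissible parameters the following statements hold.*

(a) *The parameters for which the branch of a given point $o_\pm$ is doubled form a closed set, which is locally the zero set of an analytic function.*

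(b) *A branch that is not doubled crosses the stable manifold of the other fixed point topologically.*

(c) *Along an orbit on a doubled branch of $o_+$, record $Z$ at apocenters and $Z_0$ at pericenters. In this sequence no negative term precedes a positive one.*

**Proof.** We first show that the branch is doubled if and only if its germ at some zero $u_*\in(0,u_1)$ of $Z\circ w$ is $R$-invariant. Necessity is clear.

Conversely, let $Rw=w\circ\sigma$ near $u_*$. Since $Z\circ w\not\equiv0$, the local involution $\sigma$ is decreasing. Continue it to the right. It cannot reach $0$ at a finite point of the domain of $w$, because the branch does not contain the other fixed point. It continues past any point where its limit is positive, because two regular analytic arcs sharing a one-sided piece coincide locally.

Hence $w([u_*,\Lambda u_*])\subset Rw((0,u_*])$, and on the latter set all forward iterates of $P$ exist. So $w$ is defined on $[0,\infty)$ and $\sigma(\Lambda u)=\sigma(u)/\Lambda$. The branch is doubled.

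(a) Use the longitude $\phi$ and $Z$ as coordinates near the equator $Z=0$. An invariant germ is tangent to $\partial_Z$. At a given parameter value $Z\circ w$ has finitely many zeros in $[0,u_1]$. For nearby parameters, invariant germs can occur only near the simple ones.

Near each simple zero the branch is a graph $\phi=f(Z;c,h)$. It is invariant exactly when $\int_0^a(f(Z)-f(-Z))^2dZ=0$, with $a$ small and fixed. The product of these integrals is the required function.

(b) Take a zero at which $Z\circ w$ changes sign. The mirror image of the branch lies in the stable manifold of the other point. If the zero is simple, the two graphs differ by the nonzero odd analytic function $f(Z)-f(-Z)$. Otherwise they have the form $Z=\pm f(\phi)$, where $f$ changes sign. In both cases they cross.

(c) The apocenter $w(u)$ has $Z=0$ only when $\sigma(u)=u$, that is, at $u=u_*$. The following pericenter has $Z_0=0$ only when it is fixed by $R$, that is, when $\sigma(u)=\Lambda u$. This equation has a single root, which lies in $(u_*/\Lambda,u_*)$. Both functions are positive before their zero and negative after it, and (c) follows. ∎

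### 3.2. Passage near a singularity

For $h>0$, divide $p$ and $\mathbf M$ by $\sqrt{2h}$ and rescale time. We obtain (2.1) with
$$H=\tfrac12,\qquad \kappa=\frac1{2h},\qquad |\mathbf M|=\delta=\frac c{\sqrt{2h}}. \tag{3.1}$$
In view of (2.4) we also allow $\kappa<0$. In that case $(X_0,Y_0,Z_0)$ denotes $\mathbf M$ itself at the minimum of $q$.

**Proposition 2.** *Given $\delta_0$, there are $\varepsilon_1,C>0$ with the following property. Let*
$$\delta\le\delta_0,\qquad 0<r\le\pi/2,\qquad \delta r\le\varepsilon_1,\qquad 0<|\kappa|\le\varepsilon_1r .$$
*Suppose that an orbit on $H=1/2$ has $q\le r$ and $|X|\le\varepsilon_1r$ at some moment. Then its maximal arc in $q\le r$ through this point lasts at most $Cr$. The arc has one critical point of $q(\tau)$, a nondegenerate minimum. At either end of the arc,*
$$|X-X_0|\le C\delta r^2\vartheta,\qquad \big|Z+iY-(Z_0+iY_0)e^{\mp i\arctan(X_0/\kappa)}\big|\le C\delta\vartheta . \tag{3.2}$$
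*Here $\vartheta=|X|/r+r|Y|$ is evaluated at that end, and the upper sign refers to the exit.*

**Proof.** *The radial motion.* As long as $|X|\le2\varepsilon_1r$, both $B$ and $q\,\partial_qB$ are $O(\varepsilon_1^2)$. If $\kappa<0$, the energy relation gives $|\kappa|\cot q\le1/2$. So for either sign of $\kappa$, equation (2.3) yields
$$\frac{d^2}{dt^2}(1-\cos q)\ge\tfrac12\cos q-O(\varepsilon_1^2)\ge\tfrac14\qquad\text{for } q\le\pi/4 .$$
For $\pi/4\le q\le r$, and also at $q=r$, we have $p^2=1+O(\varepsilon_1)$. Thus there is a single minimum, say at $t=0$, and
$$q(t')\ge C^{-1}\big(q(t)+t'-t\big),\qquad 0\le t\le t'. \tag{3.3}$$
The same holds in reversed time. By (2.2), $X$ changes by $O(\varepsilon_1^2r)$ along the arc, so the assumed bound on $X$ persists.

We treat the outgoing half $0\le t\le t_1$; the incoming half is analogous. We may assume that there is no collision, since that case follows by continuity.

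*The variation of $X$.* Let $\nu$ be the maximum of $|X|+q|Y|$ on this half. From (2.2),
$$|\dot X|\le C\delta q\nu,\qquad |\dot Y|\le C\delta\big(|X|/q^2+\nu\big).$$
By (3.3), $q(t)\int_t^{t_1}q^{-2}dt'\le C$. Integrating backwards from $t_1$ gives
$$\nu\le C\big(|X(t_1)|+r|Y(t_1)|\big)+C\delta r^2\nu .$$
Hence $\nu\le C\vartheta$. Since $t\le Cq(t)$, we also have
$$|X-X_0|\le C\delta\nu q^2, \tag{3.4}$$
which proves the first estimate.

*The rotation angle.* Put $\varphi=\int_0^tX_0\sin^{-2}q\,dt$. By (2.2) and (3.4),
$$Z+iY=(Z+iY)|_{t=0}\,e^{i\varphi}+O(\delta\nu). \tag{3.5}$$
The function $D=\kappa-X_0^2\cot q+iX_0p$ represents the Runge–Lenz vector of the Kepler problem on a sphere [14]. Differentiation gives
$$\frac d{dt}(De^{i\varphi})=iX_0e^{i\varphi}\Big[(X^2-X_0^2)\frac{\cos q}{\sin^3q}-\tfrac12\partial_qB\Big].$$
The bracket is $O\big(\delta\nu(1+|X|/q)\big)$. The energy relation gives $|X|/q\le C(1+\sqrt{|\kappa|/q})$, which has a bounded integral by (3.3). Therefore
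$$D(t_1)e^{i\varphi(t_1)}=D(0)+O(|X_0|\vartheta).$$

At the exit $p=1+O(|\kappa|/r+\vartheta^2)$, so $D(t_1)=(\kappa+iX_0)(1+O(\vartheta))$. The number $D(0)$ is negative. This is obvious for $\kappa<0$. For $\kappa>0$ the energy relation gives $D(0)=-\kappa\cos2q-(1-B)\sin q\cos q$. Hence
$$e^{i\varphi(t_1)}=-\operatorname{sign}\kappa\cdot e^{-i\arctan(X_0/\kappa)}+O(\vartheta),$$
and (3.5) gives the second estimate. ∎

## 4. The Poincaré map in limiting cases

**Proposition 3.** *There is $\varepsilon_0>0$ such that every point of*
$$\Omega=\{(c,h):\ c>0,\ c^2<\varepsilon_0\sqrt{1+h^2}\}$$
*is admissible, and neither branch is doubled if in addition $c^2h\ge1/\varepsilon_0$.*

The proof occupies this section. Consider any sequence of parameters with $c^2/\sqrt{1+h^2}\to0$. It suffices to find a subsequence that is admissible and, if $c^2h\to+\infty$, has no doubled branch.

We may assume that either $h$ is bounded above, or $h\to+\infty$ and
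$$\lambda=c\sqrt{2h}=\delta/\kappa$$
has a limit in $[0,\infty]$. The condition $c^2h\to+\infty$ corresponds to $\lambda\to\infty$. The symbol $o(1)$ refers to the sequence and is uniform in the phase variables.

### 4.1. Maps close to the identity

Let $L$ be a real $2\times2$ matrix with eigenvalues $\pm g$, $g>0$. Let $Q\ge0$ be a quadratic form that is positive on the eigenvectors. The vector field
$$V(\mathbf x,z)=\big(zL\mathbf x,\ -Q(\mathbf x,L\mathbf x)\big)$$
preserves $Q(\mathbf x)+z^2$. It has four heteroclinic orbits between the points $(0,\pm1)$, namely the half-ellipses over the eigenrays.

**Lemma.** *Let $(\mathbf x,z)$ be continuous functions on the section, equal to $(0,\pm1)$ at $o_\pm$, such that $\mathbf x$ gives smooth local coordinates at these points. Suppose that whenever $(\mathbf x,z)$ lies in a fixed neighborhood of the four half-ellipses, we have $\operatorname{sign}z=\operatorname{sign}Z$ and $Q(\mathbf x)+z^2=1+o(1)$, and $P$ is defined and acts by*
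$$(\mathbf x,z)\mapsto(\mathbf x,z)+\theta\big(V+o(1)|\mathbf x|\big),\qquad\theta\to+0 .$$
*Then the parameters are eventually admissible.*

**Proof.** The multipliers are $1+\theta(\pm g+o(1))$. Consider $o_+$ and fix a narrow cone around an eigenray with eigenvalue $g$. While $z\ge1/2$, the map preserves this cone and multiplies the unstable coordinate by at least $1+\theta g/4$.

So each orbit on the branch reaches $z\approx1/2$ as close to the half-ellipse as we wish. By convergence of Euler's method on a bounded time interval, it then follows the half-ellipse to $z\approx-1/2$. Hence the branch reaches $z=-1/4$, and $P$ is defined on it up to the first such point. The argument for $o_-$ uses the eigenvalue $-g$. ∎

### 4.2. Energy bounded above

Here we use the original variables, with $\kappa=1$. We have $\ell\le\ell_1<\pi$ and $\sqrt{1+h^2}=1/\sin\ell$. Therefore
$$\varepsilon=c^2\ell\to0 .$$

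Start from an apocenter with $|X|\le Kc\ell$, where the constant $K$ is chosen below. As long as $|X|\le2Kc\ell$, we have
$$B=O(\varepsilon\ell),\qquad\partial_qB=O(\varepsilon),\qquad p^2+X^2/q^2\le C/q .$$
For $\varrho=q/\ell$ and the time $\tau/\sqrt\ell$, equation (2.3) becomes
$$\varrho''=-\frac{\sin(\ell(2\varrho-1))}{\sin\ell}+O(\varepsilon).$$
At the initial point the energy relation gives $\varrho(1-\varrho)=O(\varepsilon)$. Since $\varrho''<0$ there, $\varrho=1-O(\varepsilon)$.

The unperturbed equation is a pendulum, regular for $0\le\ell\le\ell_1$. Hence $\varrho$ is $C^2$-close to the collinear oscillation over one period. This takes physical time $T(1+o(1))$, where $T\asymp\ell^{3/2}$ is the collinear period. During this time $X$ changes by $O(c^2\ell^2T)=o(c\ell)$. So the assumed bound persists and $P$ is defined.

To remove the fast rotation near the pericenter, put
$$D=1-X^2\cot q+iXp,\qquad W=(Z+iY)D .$$
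Then $|D|^2=1+X^2(2h-B-X^2)=1+O(\varepsilon)$, and $D>0$ at the apocenters. From (2.2),
$$\dot W=ib_1W+Xb_2D-(Z+iY)\big[Zb_2(ip-2X\cot q)+\tfrac i2X\partial_qB\big]. \tag{4.1}$$

Introduce $x=X/(c\ell)$, $z+iy=W/c$ and $\mathbf x=(x,y)$. We have
$$|D-1|\le C|X|/\sqrt q\le C|\mathbf x|\sqrt{\varepsilon\ell/q}.$$
Since $\beta=O(q)$ and $\alpha=O(q^2)$, it follows that
$$b_1=c\ell\Big[-(2\mu+\alpha)x+\frac\beta\ell y+O(\sqrt\varepsilon\,|\mathbf x|)\Big],\qquad
b_2=c\ell^2\Big[\frac\beta\ell x+\frac\alpha{\ell^2}y+O\Big(\frac q\ell\sqrt\varepsilon\,|\mathbf x|\Big)\Big].$$
In particular, $b_2=O(c\ell q|\mathbf x|)$. Thus $(D-1)b_2=O(c\ell^2\sqrt\varepsilon\,|\mathbf x|)$, and the last term of (4.1) is $O(c^2\ell\sqrt\varepsilon\,|\mathbf x|)$. We obtain
$$\frac d{dt}(\mathbf x,z)=c\ell\Big[\big(zL_q\mathbf x,\,-Q(\mathbf x,L_q\mathbf x)\big)+O(\sqrt\varepsilon\,|\mathbf x|)\Big], \tag{4.2}$$
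$$L_q=\begin{pmatrix}-\beta/\ell&-\alpha/\ell^2\\-(2\mu+\alpha)&\beta/\ell\end{pmatrix},\qquad Q=\ell^2x^2+y^2 .$$

The matrices $L_q$ are bounded, and $\theta=c\ell T\to0$. Integrating (4.2) over one revolution gives the formula of the Lemma, with $L$ the time average of $L_q$ along the collinear orbit. For collision orbits it holds by continuity.

Pass to a subsequence on which $L$ and $\ell$ converge. Both off-diagonal entries of $L$ are negative and bounded away from zero, because the collinear orbit spends a fixed fraction of its period in $q\ge\ell/2$. Hence $L$ has eigenvalues $\pm g$ with $g>0$. On its eigenvectors $|x/y|$ has a bound independent of $K$, and we take $K$ to be twice this bound. The Lemma now proves admissibility.

### 4.3. Large energy and bounded $\lambda$

Now use the scaling (3.1), with $\kappa\to0$ and $\delta\to0$. By (2.4), Proposition 2 with $r=\pi/2$ applies to all orbits on both sides of $q=\pi/2$. Thus $P$ is defined everywhere.

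Put $\mathbf n=\mathbf M/\delta$ and
$$x=(\mathbf n,\mathbf e_1),\qquad y=(\mathbf n,\mathbf e_*),\qquad z=(\mathbf n,\mathbf e_3),\qquad \mathbf x=(x,y).$$
Let $F$ and $G$ be the time-one maps of
$$\dot{\mathbf n}=-\arctan(\lambda x)\,\mathbf n\times\mathbf e_1\qquad\text{and}\qquad\dot{\mathbf n}=\arctan(\lambda y)\,\mathbf n\times\mathbf e_* .$$

Number the pericenters and apocenters of an orbit consecutively. Let $\mathbf n_j$ be the vector $(X_0,Y_0,Z_0)/\delta$ at a pericenter, and $\mathbf n$ itself at an apocenter. Let $\mathbf n_{j+1/2}$ be the value of $\mathbf n$ at the next crossing of $q=\pi/2$. Then (3.2) reads
$$\mathbf n_{j\pm1/2}=F^{\pm1}\mathbf n_j+O(\delta|\mathbf x_{j\pm1/2}|) \tag{4.3}$$
at pericenters. At apocenters the same holds with $G$.

Denote by $z_j$ the third component of $\mathbf n_j$. Denote by $x_j$ its component along the current axis, $\mathbf e_1$ or $\mathbf e_*$.

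Two observations shorten the work.

* The change $(y,z,k)\mapsto(-y,-z,-k)$ preserves the form of (4.3). It is therefore enough to treat $o_+$, for all $k\in(-1,1)$.
* The branch reaches the southern hemisphere as soon as some $z_j<0$ on it. If this happens at a pericenter, then by continuity some pericenter on the branch is fixed by $R$. Its orbit tends to $o_-$.

For bounded $\lambda$, formula (4.3) gives $P=GFFG+O(\delta|\mathbf x|)$, and $\delta=o(\lambda)$.

**The case $\lambda\to0$.** The Lemma applies with $\theta=2\lambda$ and $V=\mathbf n\times(y\mathbf e_*-x\mathbf e_1)$. Here $L(x,y)=(sy,sx)$, and $Q$ is the squared length of the horizontal part of $\mathbf n$.

**The case of a finite positive limit**, again denoted by $\lambda$. The differential of $GFFG$ at $o_+$ is
$$\begin{pmatrix}1&s\lambda\\0&1\end{pmatrix}\begin{pmatrix}1&0\\2s\lambda&1\end{pmatrix}\begin{pmatrix}1&s\lambda\\0&1\end{pmatrix}.$$
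It maps the positive quadrant into a smaller cone and expands $x+y$. The same is eventually true of $P$ in a fixed neighborhood of $o_+$. So $\Lambda>1$, and the branch contains a point of this cone at a fixed small distance from $o_+$.

Take a limit of such points. It remains to show that its orbit under the limit system has some $z_j<0$.

During the $j$th rotation $x_j$ is constant. The other horizontal coordinate and $z$ are
$$kx_j+s\sqrt{1-x_j^2}\,\sin\phi,\qquad z=\sqrt{1-x_j^2}\,\cos\phi . \tag{4.4}$$
The angle $\phi$ increases by $2\chi_j$, where $\chi_j=\arctan\lambda x_j$, and $\mathbf n_j$ is the midpoint. Hence in the limit system
$$x_{j+1}-x_{j-1}=2sz_j\sin\chi_j, \tag{4.5}$$
$$x_{j+1}+x_{j-1}-2kx_j=\pm2s\sqrt{1-x_j^2-z_j^2}\,\cos\chi_j, \tag{4.6}$$
$$z_{j\mp1/2}=z_j\cos\chi_j\pm\frac{\lambda x_j}{2s}(x_{j+1}+x_{j-1}-2kx_j). \tag{4.7}$$

Our orbit starts with $x_0,x_1,z_0>0$. Suppose that all $z_j\ge0$. By (4.5), the even and odd subsequences of $x_j$ are nondecreasing. They tend to positive limits, which we call $x\le y$, and $z_j\to0$. Comparing the two expressions (4.7) for $z_{j+1/2}$ gives
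$$x(y-kx)+y(x-ky)=0 .$$
Therefore
$$k=\frac{2xy}{x^2+y^2},\qquad s=\frac{y^2-x^2}{x^2+y^2},\qquad x<y .$$

Put $f(x)=\sqrt{(1-x^2)/(1+\lambda^2x^2)}$. Then (4.6) gives $f(x)=y$ and $f(y)=x$, with the plus sign at $x$ and the minus sign at $y$. So the orbit converges to a fixed point of the return map to a crossing of $q=\pi/2$. At this point $|z|=\lambda xy\neq0$, so $(x_j,x_{j+1})$ are local coordinates.

Linearizing (4.6), we find that the differential has determinant 1 and trace
$$4(k-s\rho)(k+s/\rho)-2,\qquad \rho=-f'(x)=\frac{x(1+\lambda^2y^2)}{y(1+\lambda^2x^2)} .$$
The trace decreases in $\rho$ and equals 2 at $\rho=x/y$. Since $\rho>x/y$, the trace is less than 2, and there is no positive eigenvalue.

On the other hand, our orbit is not the fixed point, because $z_0>0$, and it approaches that point within a quadrant. Its limit directions span an invariant convex cone inside this quadrant. Such a cone contains an eigenvector with a positive eigenvalue. This contradiction proves admissibility.

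### 4.4. The case $\lambda\to\infty$

At a crossing of $q=\pi/2$, let $a$ and $b$ be the components of $\mathbf n$ along the previous and the next axis. Suppose that $z>0$ and $|a|\le b$ at $\mathbf n_{j-1/2}$. Then $x_j=b(1+O(\delta))$. If also $x_j\le1/(2\lambda)$, then (4.3) and (4.4) show that at the next crossing
$$z>0,\qquad b'\asymp\lambda b,\qquad |a'|\le C(\lambda^{-1}+\delta)\,b' . \tag{4.8}$$
Letting $b\to0$, we see that $\Lambda>1$ and that the branch starts inside the cone $|a|\le b$.

Fix a passage, call it $j=0$, and move along the branch away from $o_+$. By (4.8), up to the first point where $x_{-1}=1/(2\lambda)$ we have $x_{j+1}\asymp\lambda x_j$ for all $j\le-1$. Meanwhile $x_0$ varies continuously from $0$ to a value of order one.

Write $x_j=\xi_j\sqrt{2s/\lambda}$. For each fixed $t>0$ the branch thus contains an orbit with $\xi_0=t$, $\xi_{-1}\to0$, and $\mathbf n_{-1/2}$ near the north pole.

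If $\xi_j$ has a nonzero limit, then
$$2\chi_j=\pi-\frac2{\lambda x_j}+O(\lambda^{-3/2})\pmod{2\pi}.$$
So this passage exchanges neighborhoods of the poles of size $O(\lambda^{-1/2})$. The errors in (4.3) are $o(\lambda^{-1/2})$. By (4.4), the limits satisfy
$$\xi_{j+1}+\xi_{j-1}=2k\xi_j+\frac{(-1)^j}{\xi_j},\qquad \xi_{-1}=0,\quad\xi_0=t, \tag{4.9}$$
as long as $\xi_j\ne0$.

Formula (4.5) holds up to $o(\lambda^{-1/2})$. Hence $z_j$ eventually has the sign of
$$d_j=\xi_j(\xi_{j+1}-\xi_{j-1})$$
whenever $d_j\ne0$. It suffices to find $t$ for which a negative $d_j$ precedes a positive one. The negative term gives admissibility, and Proposition 1(c) then excludes doubling.

Let $k=\cos\gamma$ with $0<\gamma<\pi$, and put $S_j=\sin j\gamma/\sin\gamma$. Then
$$\xi_j=tS_{j+1}+\sum_{i=0}^{j-1}(-1)^i\frac{S_{j-i}}{\xi_i}. \tag{4.10}$$
Let $N\ge2$ be the first positive index with $S_N=0$, and put $N=\infty$ if there is none. For fixed $j\le N-2$ and $t\to\infty$,
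$$\xi_j=tS_{j+1}+O(t^{-1}),\qquad d_j=t^2\,\frac{\sin2(j+1)\gamma}{\sin\gamma}+O(1). \tag{4.11}$$

If $N=\infty$, the leading coefficient of $d_j$ takes both signs infinitely often, and we are done. If $N=2$, direct calculation gives $d_1=-3$ and $d_2=5$.

Let $3\le N<\infty$. Then $S_{N-j}=eS_j$, where $e=\pm1$. By (4.10), $\xi_{N-2}=et+O(t^{-1})$ and
$$\xi_{N-1}=\begin{cases}e/t+O(t^{-3}),&N\text{ even},\\ O(t^{-3}),&N\text{ odd}.\end{cases}$$
The rational function $\xi_{N-1}(t)$ is not identically zero, since $\xi_j\sim S_j/t$ as $t\to0$ for $1\le j\le N-1$. So (4.9) can be continued for large $t$. For either parity of $N$ it gives $|\xi_N|\to\infty$.

The calculation (4.11) now repeats:
$$d_{N+j}=\xi_N^2\Big(\frac{\sin2(j+1)\gamma}{\sin\gamma}+o(1)\Big),\qquad 0\le j\le N-2 .$$
Since $\sin2(N-1)\gamma=-\sin2\gamma\ne0$, the signs of $d_0,d_{N-2},d_N,d_{2N-2}$ alternate. This completes the proof of Proposition 3. ∎

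## 5. Chaos and periodic solutions

### 5.1. Horseshoes and non-integrability

We call a level *chaotic* if a Poincaré map of its regularized flow has a horseshoe. By this we mean a compact hyperbolic set on which an iterate is conjugate to the full shift on two symbols. We use two known results for smooth surface diffeomorphisms.

* **Burns and Weiss [15].** Suppose that hyperbolic fixed points form a cycle in which the unstable manifold of each crosses the stable manifold of the next topologically. Then the topological entropy is positive.
* **Katok [16].** A $C^2$ diffeomorphism with positive topological entropy on a compact invariant set has a horseshoe.

The constructions take place near the cycle and near the invariant set, respectively. They therefore apply to locally defined Poincaré maps.

A horseshoe accumulates at each of its points along two transverse directions. Hence a smooth curve meets it in a nowhere dense subset. Collision orbits meet the section in countably many smooth curves. By Baire's theorem, a residual subset of the horseshoe consists of dense collision-free orbits.

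An analytic integral on the level is thus constant on the horseshoe, even if it is undefined at collisions. Using the two directions inductively, we see that all its derivatives vanish there. Since the level is connected, *every analytic integral on a regular chaotic level is constant*.

### 5.2. Splitting of the separatrices

**Theorem 1.** *For any positive masses there are $\varepsilon_0>0$ and a closed, nowhere dense analytic subset $\mathcal Z$ of*
$$\Omega=\{c>0,\ c^2<\varepsilon_0\sqrt{1+h^2}\}$$
*such that every level in $\Omega\setminus\mathcal Z$ is chaotic. The set $\mathcal Z$ has measure zero and lies in $c^2h<1/\varepsilon_0$. In particular:*

(i) *for every $c>0$, all levels with sufficiently large $h$ are chaotic;*

(ii) *for every $c$ with $0<c^2<\varepsilon_0$, the level is chaotic for all $h\in\mathbb R$ outside a set that is bounded above and has no finite accumulation point.*

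**Proof.** Take $\varepsilon_0$ from Proposition 3. Let $\mathcal Z$ be the set where the branch of $o_+$ or of $o_-$ is doubled. By Proposition 1(a), it is closed and analytic. By Proposition 3, it omits all points with $c^2h\ge1/\varepsilon_0$. Since $\Omega$ is connected, $\mathcal Z$ is nowhere dense and has measure zero.

Outside $\mathcal Z$, Proposition 1(b) gives a cycle $o_+\to o_-\to o_+$ with topological crossings. By Section 5.1, the level is chaotic. Statement (i) follows.

If $c^2<\varepsilon_0$, the whole line $\{c\}\times\mathbb R$ lies in $\Omega$. Its intersection with $\mathcal Z$ is analytic and omits all large $h$. This proves (ii). ∎

**Corollary 1.** *For any positive masses and any $c>0$, the reduced system has no real-analytic integral functionally independent of $H$.*

**Proof.** An analytic integral $J$ is constant on all regular levels with large $h$. So $dJ\wedge dH$ vanishes on an open set, and hence everywhere. ∎

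### 5.3. Chains of near collisions

We now treat large energies with $c^2$ comparable to $h$.

**Theorem 2.** *For any positive masses, any $K>1$ and any $n\ge2$ there is $h_0$ with the following property. If $h\ge h_0$ and $h/K\le c^2\le Kh$, the level contains a compact collision-free invariant set on which a Poincaré map has the full shift on $n$ symbols as a factor. In particular, the level is chaotic.*

**Proof.** Use the scaling (3.1). By compactness it is enough to consider a sequence with $\kappa\to0$ along which $\delta$ has a positive limit.

*Free orbits.* For $\kappa=0$ and the limit value of $\delta$, let the bodies leave a common point $\mathbf r$. Their velocities are $\mathbf V-m_2\mathbf w$ and $\mathbf V+m_1\mathbf w$, where $|\mathbf w|=1$ and $|\mathbf V|=\mu\delta$. In the moving frame $\mathbf w=\mathbf e_2$ and $\mathbf V=\mu(Z\mathbf e_2-Y\mathbf e_3)$. Thus $\psi$ is the oriented angle from $\mathbf V$ to the direction from the first body to the second.

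The ratio $\omega_1/\omega_2$ of the two speeds increases strictly for $0<\psi<\pi$. Choose distinct $\psi_1,\dots,\psi_n\in(0,\pi/2)$ at which it equals an irreducible fraction $l_1/l_2$ with both terms odd.

The bodies move on different great circles, so they can coincide or be antipodal only at $\pm\mathbf r$. For $\psi=\psi_i$ this first happens at
$$t_i=\pi l_1/\omega_1=\pi l_2/\omega_2,$$
when both are at $-\mathbf r$. There the velocities and the outward normal are reversed. Hence the bodies arrive with $\psi=\pi-\psi_i$.

The delay $\Delta=\pi l_2/\omega_2-\pi l_1/\omega_1$ changes sign as the initial angle passes through $\psi_i$. In normal coordinates at $-\mathbf r$ the bodies move uniformly along two distinct straight lines. So at the closest approach $X$ is a nonzero multiple of $\Delta$, up to $O(\Delta^2)$. It changes sign together with $\Delta$.

*Rectangles.* For small $\kappa>0$, a pericenter with small $q$ is determined by $X_0$ and $\psi_0=\arg(Z_0+iY_0)$. Indeed, $q$ is found from
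$$X_0^2=\kappa\sin2q+(1-B)\sin^2q,$$
whose right side increases for small $q$. Introduce the coordinates
$$\psi^\pm=\psi_0\mp\arctan(X_0/\kappa)$$
and, for small $a>0$, the disjoint rectangles
$$N_i=\{\pi/2\le\psi^-\le\pi,\ \ |\psi^+-\psi_i|\le a\}.$$
On them $X_0\asymp\kappa$, so they contain no collisions.

Apply Proposition 2 with a small radius $r$. For $\kappa\le r^3$, an orbit from $N_i$ reaches $q=r$ in time $O(r)$, with
$$X=O(r^3),\qquad p=1+O(r^2),\qquad\psi=\psi^++O(r).$$
Up to a rotation of the sphere, its positions and velocities are then $O(r)$-close to the initial data of the free orbit with angle $\psi^+$. The radius $r$ is arbitrary, and the force tends to zero away from the singularities. Therefore, as $\kappa\to0$, these orbits converge to the free ones, uniformly on compact time intervals before the first free collision.

Now fix a small $r$, and then take $a$ and $\kappa$ small. All orbits from $N_i$ enter $q\le r$ shortly before $t_i$, with $X=O(r^2)$ and $\psi=\pi-\psi_i+O(r)$. By Proposition 2, the pericenter of this passage defines an analytic map $\Phi$ on $N_i$, and
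$$\psi^-\circ\Phi=\pi-\psi_i+O(r)\in(\pi/2,\pi).$$
The images of different rectangles are disjoint.

On the sides $\psi^+=\psi_i\pm a$ the free bodies miss each other. So on these sides $X_0\circ\Phi$ has nonzero limits of opposite signs. Hence the continuous real function
$$\psi^+\circ\Phi=\psi^-\circ\Phi-2\arctan\frac{X_0\circ\Phi}\kappa$$
is negative on one side and exceeds $\pi$ on the other.

*Symbolic dynamics.* For all $i,j$, every path in $N_i$ joining these two sides thus has a subpath whose image lies in $N_j$ and joins its sides. This is the crossing property of [17]. By induction every finite itinerary is realized, and by compactness so is every bi-infinite one.

The points whose full orbits stay in $\bigcup N_i$ form the required set. Its entropy is at least $\log n$, so Katok's theorem gives a horseshoe. ∎

**Corollary 2.** *For any positive masses and any $K>0$ there is $C$ such that every level with $c^2\le Kh$ and $c^2h\ge C$ is chaotic.*

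**Proof.** If $c^2<\varepsilon_0h$, apply Theorem 1. Otherwise apply Theorem 2, noting that $h^2\ge C/K$. ∎

### 5.4. Periodic solutions and choreographies

A *relative choreography* is a motion in which, in a uniformly rotating frame, both bodies trace the same closed curve half a period apart.

**Proposition 4.** *If $m_1=m_2$ and $h_0$ is sufficiently large, every level in Theorem 2 contains infinitely many collision-free relative choreographies.*

**Proof.** The exchange of the bodies acts by $\psi\mapsto\psi-\pi$ and commutes with the flow. Let $\tilde\Phi$ be $\Phi$ followed by this exchange. In the definition of $N_i$, replace the range of $\psi^-$ by $[-\pi/2,0]$.

The preceding proof gives $\psi^-\circ\tilde\Phi\in(-\pi/2,0)$. It also shows that $\psi^+\circ\tilde\Phi$ is negative on one side of $N_i$ and exceeds $\pi/2$ on the other.

Fix a periodic itinerary. On the product of its rectangles consider the cyclic system $\tilde\Phi(\mathbf z_j)=\mathbf z_{j+1}$. Its $\psi^-$-equation changes sign between the two faces on which $\psi^-(\mathbf z_{j+1})$ is extreme. Its $\psi^+$-equation changes sign between the two faces on which $\psi^+(\mathbf z_j)$ is extreme. By the Poincaré–Miranda theorem the system has a solution.

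If the period is odd, the corresponding motion satisfies
$$\mathbf r_1(t+T)=g\,\mathbf r_2(t),\qquad \mathbf r_2(t+T)=g\,\mathbf r_1(t),$$
where $g$ is a rotation about the angular momentum vector. In a frame that turns uniformly by $g$ in time $T$, this is a choreography. There are infinitely many itineraries of odd period. ∎

*Remark.* We do not know whether $\mathcal Z$ is empty. Nothing is claimed for parameters outside the regions of Theorems 1 and 2. The constants are not computed and, unlike those of [9], are not asserted to be uniform as a mass tends to zero.
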